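\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\sumst}{\sideset{}{^*}\sum}

\begin{document}

\baselineskip=17pt

\title[Real quadratic fields with an extreme class number]{The number of real quadratic fields with an extreme class number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lamzouri showed that the number of real quadratic fields with discriminant $d\leq x$ whose class number attains its conjectured maximal order lies between $x^{1/2-1/\log\log x}$ and $x^{1/2+o(1)}$. We replace these bounds by an unconditional asymptotic formula, which counts all real quadratic fields, with no restriction on the regulator. In particular, $h(d)\geq e^{\gamma}\sqrt d\,(\log\log d)/\log d$ holds for $x^{1/2-(0.44\ldots+o(1))/\log\log x}$ fundamental discriminants $d\leq x$. Almost all of these fields have a unit of norm $-1$, and about $79\%$ of them belong to Chowla's family $d=4n^2+1$.
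\end{abstract}

\maketitle

\section{Introduction}

How large can the class number of a real quadratic field be, and which fields come close to the maximum? Let $d>1$ be a fundamental discriminant and $\chi_d=\left(\frac d\cdot\right)$. We write $h(d)$ for the class number of $\mathbb{Q}(\sqrt d)$, and $\varepsilon_d=(t_d+u_d\sqrt d)/2$ for its fundamental unit. Throughout, $\log_j$ is the $j$-fold iterated logarithm. Dirichlet's formula reads
\begin{equation}\label{CNF}
h(d)=\frac{\sqrt d}{2\log\varepsilon_d}\,L(1,\chi_d).
\end{equation}
Since $\varepsilon_d>\sqrt d/2$, it is natural to study the number $N(x,\tau)$ of fundamental discriminants $1<d\leq x$ such that
\begin{equation}\label{Extreme}
h(d)\geq e^{\gamma}\tau\,\frac{\sqrt d}{\log d},
\end{equation}
where $\gamma$ is Euler's constant. Under the Generalized Riemann Hypothesis, a theorem of J. E. Littlewood \cite{Li} shows that \eqref{Extreme} forces $\tau\leq(2+o(1))\log_2d$. In the other direction, H. L. Montgomery and P. J. Weinberger \cite{MoWe} found infinitely many $d$ that satisfy \eqref{Extreme} with $\tau\gg\log_2d$. Their examples lie in Chowla's family of square-free integers $d=4n^2+1$.

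Y. Lamzouri \cite{La} conjectured that the true limit is $\tau=(1+o(1))\log_2d$. He proved that at least $x^{1/2-1/\log_2x}$, and at most $x^{1/2+o(1)}$, discriminants $d\leq x$ reach it.\footnote{In \cite{La} and \cite{DaLa}, formula \eqref{CNF} is written without the factor $2$, so the constant in \eqref{Extreme} appears there as $2e^\gamma$. The case $d=5$ shows that the factor is needed, and we quote these papers accordingly.} The distribution of large class numbers has since been studied in several families where the unit is small by construction. A. Dahl and Lamzouri \cite{DaLa} treated Chowla's family for $\tau\leq\log_2x-3\log_3x$, Dahl and V. Kala \cite{DaKa} treated families defined by continued fractions, and J. Dousselin \cite{Do} treated the discriminants with $\varepsilon_d\leq d^{1/2+\alpha}$ for $\alpha<1/2$. See also \cite{CFGKY} for consecutive fields.

In this paper we obtain an asymptotic formula for $N(x,\tau)$ itself, in a range that extends on both sides of $\tau=\log_2x$. To state it, we recall the random model of \cite{DaLa}. Let $\X(p)$ be independent random variables, indexed by the primes, with values in $\{-1,0,1\}$. The variable $\X(2)$ equals $\pm1$ with probability $1/2$ each, and for odd $p$
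$$
\mathbb{P}(\X(p)=\pm1)=\frac12\Big(1-\frac{c(p)\pm1}{p}\Big)\Big(1-\frac{c(p)}{p^2}\Big)^{-1},\qquad c(p)=1+\Big(\frac{-1}p\Big).
$$
Put $L(1,\X)=\prod_p(1-\X(p)/p)^{-1}$ and $\Phi(\tau)=\mathbb{P}(L(1,\X)>e^\gamma\tau)$. By Theorem 1.3 of \cite{DaLa}, for large $\tau$ and $0\leq\lambda\leq e^{-\tau}$ we have
\begin{equation}\label{Phi}
\Phi(\tau)=\exp\Big(-\frac{e^{\tau-C_0}}{\tau}\Big(1+O\Big(\frac1\tau\Big)\Big)\Big),\qquad \frac{\Phi(e^{-\lambda}\tau)}{\Phi(\tau)}=1+O(\lambda e^\tau),
\end{equation}
where $C_0=\int_0^1\frac{\tanh t}{t}\,dt+\int_1^\infty\frac{\tanh t-1}{t}\,dt=0.8187\ldots$.

Let $\U_-$ be the set of integers $2n$, where $n\geq 1$ has only prime factors $p\equiv1\pmod4$, and let $\U_+$ be the set of positive multiples of $24$. For $s>0$ define
$$
Z_\pm(s)=\sum_{u\in\U_\pm}\frac{g(u)}{u^{1+s}},\qquad\text{where}\quad g(u)=\prod_{p\mid u,\ p>3}\frac{2(p-1)}{p-3}.
$$
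We also need the constants
$$
K=\prod_{p\equiv1\bmod4}\Big(1-\frac2{p^2}\Big),\qquad K'=4\lim_{T\to\infty}\ \log T\prod_{\substack{3<p\leq T\\ p\equiv3\bmod4}}\frac{p-3}{p-1}.
$$
Finally, write $N(x,\tau)=N_-(x,\tau)+N_+(x,\tau)$, where $N_\pm$ counts the fields in which $\varepsilon_d$ has norm $\pm1$.

\begin{thm}\label{Main}
There is an absolute constant $B$ with the following property. Fix $\epsilon>0$, let $x$ be large, and suppose that
\begin{equation}\label{Range}
\Big(\frac{30}{31}+\epsilon\Big)\log_2x\leq\tau\leq\log_2x+\log_4x-B.
\end{equation}
Put $s=2e^{\tau-C_0}/\log x$ and $\mathcal{E}=1/\log_2x+s/\log_3x$.
\begin{itemize}
\item[(a)] Uniformly in the range \eqref{Range}, we have
\begin{align*}
N_-(x,\tau)&=KZ_-(s)\sqrt x\,\Phi(\tau)\big(1+O(\mathcal E)\big),\\
N_+(x,\tau)&=\frac{KK'}{\tau}Z_+(s)\sqrt x\,\Phi(\tau)\big(1+O(\mathcal E)\big).
\end{align*}
\item[(b)] Fix $u\in\U_\pm$. If we count only the fields with $u_d=u$, then the formula for $N_\pm(x,\tau)$ holds with $g(u)u^{-1-s}$ in place of $Z_\pm(s)$.
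\end{itemize}
\end{thm}

At the conjectured maximal order the parameter $s$ is constant. This gives the number of extreme fields, and shows that the construction of Montgomery and Weinberger accounts for a positive proportion of them.

\begin{cor}\label{Cor}
Fix a real number $c$ and put $s=2e^{c-C_0}$. The number of real quadratic fields with discriminant $d\leq x$ such that
\begin{equation}\label{ExtremeC}
h(d)\geq e^\gamma\sqrt d\cdot\frac{\log_2d+c}{\log d}
\end{equation}
is
$$
(K+o(1))Z_-(s)\sqrt x\,\Phi(\log_2x+c)=\sqrt x\exp\Big(-\big(e^{c-C_0}+o(1)\big)\frac{\log x}{\log_2x}\Big).
$$
Almost all of these fields have a unit of norm $-1$, and the proportion that belong to Chowla's family tends to
$$
\prod_{p\equiv1\bmod4}\Big(1+\frac{2(p-1)}{(p-3)(p^{1+s}-1)}\Big)^{-1}.
$$
\end{cor}

When $c=0$ we have $e^{-C_0}=0.44\ldots$, and the last product is about $0.79$. Along the way we also bound the number of possible counterexamples to Lamzouri's conjecture.

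\begin{thm}\label{Power}
For each $A>1$ there is $\delta>0$ such that $h(d)\geq Ae^\gamma\sqrt d\,(\log_2d)/\log d$ holds for only $O(x^{1/2-\delta})$ fundamental discriminants $1<d\leq x$.
\end{thm}

The range \eqref{Range} is not the whole expected range. The work of A. Granville and K. Soundararajan \cite{GrSo2} suggests that $N(x,\tau)$ is nonzero up to $\tau=\log_2x+\log_3x+O(1)$, and our character sum estimates do not reach that far. The constant $30/31$ has not been optimized. Replacing it by an arbitrarily small constant seems to require a weak form of C. Hooley's conjecture \cite{Ho}, namely that $\varepsilon_d\leq d^{\theta}$ holds for at most $x^{1/2+o(1)}$ discriminants $d\leq x$, for every fixed $\theta$. We refer to \cite{Di} for recent upper bounds in that problem.

To prove Theorem \ref{Main} we sort the fields according to $u_d$. The main obstacle comes from $u_d\approx\sqrt x$, that is, from $\varepsilon_d\approx d$. There are $x^{1/2+o(1)}$ such fields, and they are extreme when $L(1,\chi_d)$ is about $2e^\gamma\log_2x$. The large sieve also allows $x^{1/2+o(1)}$ values of $L(1,\chi_d)$ of this size. Both counts exceed our main term, so we must show that the two sets barely meet. This requires a power saving in an exponential sum over the roots of $t^2\equiv\pm4\pmod{u^2}$. Such sums arise in the work of \'E. Fouvry \cite{Fo}, J. Bourgain \cite{Bo1} and P. Xi \cite{Xi} on Pell's equation. In Section 2 we prove the estimate that we need. We follow the pattern of the Bombieri--Iwaniec method \cite{BoIw} and, as in \cite{Bo2}, use decoupling for the resulting mean value. In Section 3 we deduce that the fields with $u_d>x^{1/50}$ are negligible.

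For each smaller value of $u_d$, the discriminants are values of quadratic polynomials. In Section 4 we estimate very short character sums over these values by the $q$-analogue of van der Corput's method, due to D. R. Heath-Brown \cite{HB1} and to S. W. Graham and C. J. Ringrose \cite{GrRi} (see also \cite{CGZ}). The Graham--Ringrose estimate plays a similar role in \cite{GrSo2} for the family of all discriminants. In Section 5 we compare each family with the model $\X$, and in Section 6 we sum over $u_d$.

We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $\omega(n)$ for the number of distinct prime factors of $n$. The letter $\delta$ denotes a small positive constant, which may change from line to line. Throughout, $\Delta$ is $4$ or $-4$. We often use that $t^2\equiv\Delta\pmod n$ has $O(2^{\omega(n)})$ solutions.

\section{An exponential sum over the roots of a quadratic congruence}

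By a \emph{root} we mean a pair of integers $(u,\nu)$ with $u\geq5$, $0\leq\nu<u$ and $\nu^2\equiv\Delta\pmod u$. We attach to it the integer $w=(\nu^2-\Delta)/u$ and the form
$$
Q(m,n)=um^2-2\nu mn+wn^2=u\Big(m-\frac\nu un\Big)^2-\frac{\Delta n^2}u.
$$
The \emph{ends} of the root are the rational numbers $m/n$ with $Q(m,n)=0$. If $\Delta=-4$ there are none. If $\Delta=4$ they are $(\nu\pm2)/u\in[0,1]$. Since the product $(u,\nu+2)(u,\nu-2)$ lies between $u$ and $4u$, their denominators $N_\pm$ satisfy
\begin{equation}\label{Ends}
u/4\leq N_+N_-\leq u.
\end{equation}
Given a reduced fraction $b/N\in[0,1]$ and a sign, the roots with $(\nu\pm2)/u=b/N$ have the form
\begin{equation}\label{Line}
u=Nk,\qquad\nu=bk\mp2,\qquad bk\equiv\pm4\pmod N.
\end{equation}
Thus $u$ lies in a single class modulo $N^2$. If $N\geq2$, every $k\geq3$ satisfying the congruence gives a root.

Fix a smooth function $W\geq0$, supported on $[1/2,3]$ and equal to $1$ on $[1,2]$.

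\begin{pro}\label{ExpSum}
Let $E$ be large, and let $q\geq1$ and $0<|r|\leq E^{1/8}$ be integers. Let $\psi(u,\nu)$ have period $q$ in each variable, with $|\psi|\leq1$. Then
$$
\sumst_{(u,\nu)}W\Big(\frac uE\Big)\psi(u,\nu)\,e\Big(\frac{r\nu^3}{qu^2}\Big)\ll_\epsilon q^4E^{15/16+\epsilon},
$$
where the sum is over the roots having no end of denominator at most $E^{1/8}$.
\end{pro}

Put $J=E^{1/16}$ and $N_0=(E/J)^{1/2}$. We begin with a spacing estimate.

\begin{lem}\label{Spacing}
Let $I$ be an interval. The number of roots with $u\asymp E$ and $\nu/u\in I$ that have no end of denominator at most $N_0/2$ is $\ll(J+E|I|)\log E$.
\end{lem}

\begin{proof}
If $\Delta=-4$, then for two distinct roots the quantity
$$
uw'+u'w-2\nu\nu'-8=uu'\Big(\frac\nu u-\frac{\nu'}{u'}\Big)^2+\frac{4(u-u')^2}{uu'}
$$
is a positive integer. Hence the points $(E\nu/u,u/E)$ are at distance $\gg1$ from each other, and the claim follows.

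If $\Delta=4$, then by \eqref{Ends} each root has an end with denominator $N_0/2<N\ll\sqrt E$, at distance $O(1/E)$ from $I$. There are $\ll1+N_1^2|I|$ such fractions with $N_1<N\leq2N_1$. By \eqref{Line}, each is an end of $\ll E/N_1^2$ roots. We conclude by summing over dyadic values of $N_1$.
\end{proof}

We shall also use the decoupling theorem for the cone, due to Bourgain and C. Demeter (Theorem 1.2 of \cite{BoDe}), in its form for exponential sums. Let $\Lambda$ be a finite set of points $y\in\mathbb{R}^3$ with $|y|\asymp1$, lying within $O(R^{-2})$ of the cone $y_2^2=y_1y_3$. Divide this neighbourhood of the cone into sectors of angular width $\asymp 1/R$, and let $\Lambda_j$ be the part of $\Lambda$ in the $j$-th sector. Then
\begin{equation}\label{Decoupling}
\Big\|\sum_{y\in\Lambda}e(\beta\cdot y)\Big\|_6^2\ll_\epsilon R^\epsilon\sum_j\Big\|\sum_{y\in\Lambda_j}e(\beta\cdot y)\Big\|_6^2\leq R^\epsilon\sum_j|\Lambda_j|^{5/3}.
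\end{equation}
Here the norms are mean values over $\beta\in\mathbb{R}^3$. The last inequality follows from Parseval's identity and the trivial bound.

\begin{proof}[Proof of Proposition \ref{ExpSum}]
\emph{Step 1: a Farey dissection.} The Farey fractions of order $C=\lfloor E^{1/4}\rfloor$ cut $[0,1]$ into arcs. Denote the endpoints of an arc by $a/c$ and $a'/c'$, where $c\leq c'$. Then $C/2<c'\leq C$ and $\iota:=a'c-ac'=\pm1$. Given a root, put $\xi=\iota(a'-c'\nu/u)$ and $\eta=\iota(c\nu/u-a)$. We have $c\xi+c'\eta=1$, and $\nu/u$ lies in the arc if and only if $\xi,\eta\geq0$. Moreover
$$
Q(am+a'n,cm+c'n)=v_3m^2-2v_2mn+v_1n^2,
$$
where
\begin{equation}\label{v}
v_1=u\xi^2-\frac{\Delta c'^2}u,\qquad v_2=u\xi\eta+\frac{\Delta cc'}u,\qquad v_3=u\eta^2-\frac{\Delta c^2}u.
\end{equation}
This unimodular substitution is a bijection between the integer triples with $\nu^2-uw=\Delta$ and those with $v_2^2-v_1v_3=\Delta$. From \eqref{v} we get
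\begin{equation}\label{u}
u=c^2v_1+2cc'v_2+c'^2v_3,\qquad u\eta=cv_2+c'v_3.
\end{equation}

Suppose that $u\asymp E$, so that the terms containing $\Delta$ in \eqref{v} are $O(E^{-1/2})$. If $\xi,\eta\geq0$, then the integers $v_i$ are nonnegative. Conversely, suppose that all $v_i\geq0$. Then $v_2\geq1$, since $v_2=0$ would give $v_1v_3=4$ and $u\leq5C^2$. Hence $\xi\eta>0$, and so $\xi,\eta>0$. Therefore each root with $u\asymp E$ belongs to exactly one arc, and the roots in a given arc correspond precisely to the nonnegative vectors $v$.

We group the arcs according to the power of two $D$ for which $D\leq c<2D$. A rational number in such an arc has the reduced form $(am+a'n)/(cm+c'n)$, with coprime $m,n\geq0$. We call it \emph{short} if $Dm+Cn\leq N_0$. The Farey fractions are short in both adjacent arcs, so there is no ambiguity. Short fractions have denominator at most $2N_0$, and all others have denominator greater than $N_0/2$.

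\emph{Step 2: the roots with a short end.} By \eqref{Ends}, the other end of such a root is not short. These roots therefore split into complete progressions \eqref{Line}, with $E^{1/8}<N\leq2N_0$. On one progression,
$$
\frac{\nu^3}{u^2}=\frac{ub^3}{N^3}\mp\frac{6b^2}{N^2}+O\Big(\frac1E\Big).
$$
We split $u$ into $q$ classes modulo $qN^2$, on each of which $\psi$ is constant. By partial summation, the progression contributes $\ll q\|rb^3/N\|^{-1}$. Let $\ell=(r,N)$, and note that $\ell<N$. On reduced residues modulo $N$, the map $b\mapsto(r/\ell)b^3\bmod N/\ell$ never vanishes and is at most $3^{\omega(N)}\ell$ to one. Hence the sum over $b$ is $\ll qN^{1+\epsilon}$. The total contribution is $\ll qN_0^{2+\epsilon}\ll qE^{15/16+\epsilon}$.

\emph{Step 3: a sixth moment.} Fix $D$ and put $R=E/(DC)$. Let $\mathcal S$ be the set of nonnegative $v\in\Z^3$ such that
$$
v_2^2-v_1v_3=\Delta,\qquad E/8\leq D^2v_1+2DCv_2+C^2v_3\leq12E,
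$$
and such that $v_3m^2-2v_2mn+v_1n^2\neq0$ for all coprime $m,n\geq0$ with $Dm+Cn\leq N_0$. This set does not depend on the arc. For each arc of our group, it parametrizes roots with $u\asymp E$ and no short end, and it includes all of those with $W(u/E)\neq0$. An arc has length $1/(cc')\ll R/E$, so Lemma \ref{Spacing} gives $|\mathcal S|\ll R\log E$.

For $v\in\mathcal S$, the point $y=(D^2v_1,DCv_2,C^2v_3)/E$ satisfies $|y|\asymp1$ and $y_2^2-y_1y_3=\Delta/R^2$. Fix any arc of the group. By \eqref{u}, $c'\eta$ is a ratio of two linear forms in $y$ with bounded coefficients, and the denominator is $\asymp1$. Hence $c'\eta$ varies by $O(1/R)$ in a sector of width $1/R$, and $\nu/u=(a+\iota\eta)/c$ varies by $O(1/E)$. By Lemma \ref{Spacing}, each sector contains $\ll J\log E$ of our points. Mean values are invariant under linear changes of variables, so \eqref{Decoupling} yields
\begin{equation}\label{Sixth}
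\int_{[0,1]^3}|T(\beta)|^6\,d\beta\ll E^\epsilon J^2R^3,\qquad\text{where}\quad T(\beta)=\sum_{v\in\mathcal S'}e(\beta\cdot v),
\end{equation}
for every subset $\mathcal S'$ of $\mathcal S$.

\emph{Step 4: summing over the arcs.} There are $O(D^2)$ arcs in the group. If $D\leq E^{1/8}$, their remaining roots contribute $\ll D^2R\log E\ll E^{7/8}\log E$. Suppose then that $D>E^{1/8}$. We expand $\nu^3/u^2=u(a+\iota\eta)^3/c^3$ and use \eqref{v}, \eqref{u} and $0\leq\eta\leq1/c'$. This gives
$$
\frac{\nu^3}{u^2}=\frac{a^3}{c}v_1+\beta_2v_2+\beta_3v_3+O\Big(\frac1E+\frac E{(DC)^3}\Big),
$$
where $\beta_2$ and $\beta_3$ depend only on the arc. The error term contributes a total of $\ll|r|(1+E/D^2)\log E\ll E^{7/8}\log E$.

We split $\mathcal S$ into $q^3$ classes $\mathcal S'$ modulo $q$. On each class, $\psi$ depends only on the arc. We also write $W(u/E)=\int\widehat W(\theta)e(\theta u/E)\,d\theta$, where $\widehat W$ decays rapidly. It remains to bound $\sum_{\text{arcs}}|T(\beta)|$, where the point $\beta$ attached to an arc has first coordinate
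$$
\beta_1=\frac{ra^3}{qc}+\frac{\theta c^2}E.
$$

Consider the $O(D^2/\ell)$ arcs for which $(r,c)$ equals a given divisor $\ell$ of $r$. If $\beta_1$ lies in a given interval of length $D^2/E$ modulo $1$, then $ra^3/c$ takes $O(q(1+|\theta|))$ values modulo $1$, since $D^4\leq E$. Each value has denominator $c/\ell$, so it determines $c$, and then leaves at most $3^{\omega(c)}\ell$ choices for $a$ modulo $c$. Thus the interval contains $\beta_1$ for at most $\mu\ll q(1+|\theta|)\ell E^\epsilon$ arcs.

The frequencies of $T^3$ lie in a box with sides $O(E/D^2)$, $O(R)$ and $O(E/C^2)$, whose volume is $O(R^3)$. We apply Cauchy's inequality in the last two coordinates and the large sieve in the first. This gives $\sum_{\text{arcs}}|T(\beta)|^6\ll\mu R^3\int|T|^6$. By H\"older's inequality and \eqref{Sixth},
$$
\sum_{\text{arcs}}|T(\beta)|\ll E^\epsilon\Big(\frac{D^2}\ell\Big)^{5/6}\big(\mu J^2R^6\big)^{1/6}\ll q(1+|\theta|)E^{1+2\epsilon}\Big(\frac JC\Big)^{1/3}.
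$$
Since $(J/C)^{1/3}\ll E^{-1/16}$, the proposition follows on integrating over $\theta$ and summing over $\ell$, $\mathcal S'$ and $D$.
\end{proof}

\section{Extreme fields have a small unit: proof of Theorem \ref{Power}}

Since $\varepsilon_d=u_d\sqrt d\pm1/\varepsilon_d$, formula \eqref{CNF} shows that \eqref{Extreme} is equivalent to
\begin{equation}\label{Equiv}
L(1,\chi_d)\geq e^\gamma\tau\,\frac{2\log\varepsilon_d}{\log d}=e^\gamma\tau\Big(1+\frac{2\log u_d}{\log d}+O\Big(\frac1d\Big)\Big).
\end{equation}
The following proposition is the main result of this section. The point is that $\alpha$ may exceed $1/2$.

\begin{pro}\label{Middle}
Fix $A>1$ and $\alpha<8/15$. For some $\delta>0$, there are $O(x^{1/2-\delta})$ fundamental discriminants $1<d\leq x$ with $u_d\leq x^\alpha$ and $L(1,\chi_d)\geq Ae^\gamma\log_2x$.
\end{pro}

For the rest of the paper we put
$$
z=(\log x)^{50},\qquad Y(d)=-\sum_{p\leq z}\log\Big(1-\frac{\chi_d(p)}p\Big).
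$$
Heath-Brown's zero-density estimate \cite{HB2} shows that $L(s,\chi_d)$ has a zero with real part at least $9/10$ and height at most $z+3$ for only $O(x^{3/11+\epsilon})$ discriminants $d\leq x$. For the others, Lemma 8.2 of \cite{GrSo1} allows us to truncate the Dirichlet series of $\log L(1,\chi_d)$ at $z$, with error $O(z^{-1/10}(\log z)^2\log x)$. Hence all but $O(x^{1/3})$ fundamental discriminants $1<d\leq x$ satisfy
\begin{equation}\label{Regular}
d>x^{1/3}\qquad\text{and}\qquad\log L(1,\chi_d)=Y(d)+O\big((\log x)^{-3}\big).
\end{equation}
We call these discriminants \emph{regular}. The next lemma is a weighted version of the moment argument in Proposition 2.4 of \cite{La}.

\begin{lem}\label{Sieve}
Fix $A>1$ and $\eta>0$, and let $\mathcal P$ be a set of primes in $((\log x)^A,z]$. Let $a(n)\geq0$ be weights such that
$$
\sum_na(n)\Big(\frac nq\Big)\ll\mathcal X\Big(\frac1{q_0}+x^{-\eta}\Big)
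$$
for all $q\leq x^\eta$ composed of primes in $\mathcal P$, where $q_0$ is the square-free part of $q$. Then the integers $n$ with $\sum_{p\in\mathcal P}\left(\frac np\right)/p\geq1/\log_2x$ have total weight $\ll\mathcal Xx^{-\delta}$, where $\delta=\delta(A,\eta)>0$.
\end{lem}

\begin{proof}
Let $k=\lfloor\eta\log x/(2\log z)\rfloor$, and let $Z_p$ be independent random signs with $\ex Z_p=1/p$. Since $\sum_{p\in\mathcal P}1/p\leq5$, expanding the power gives
$$
\sum_na(n)\Big(\sum_{p\in\mathcal P}\frac1p\Big(\frac np\Big)\Big)^{2k}\ll\mathcal X\,\ex\Big(\sum_{p\in\mathcal P}\frac{Z_p}p\Big)^{2k}+\mathcal X\,5^{2k}x^{-\eta}.
$$
By Hoeffding's inequality the expectation is at most $(O(k)/(\log x)^A)^k\ll x^{-2\delta}$. The lemma follows because $(5\log_2x)^{2k}=x^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Middle}]
It suffices to count regular discriminants. Let $\mathcal B$ be the set of positive integers $dm^2\leq x^3$, where $d$ is regular and $L(1,\chi_d)\geq Ae^\gamma\log_2x$. Fix $1<A'<\min(A,2)$. An integer of size $x^{O(1)}$ has $O(\log x)$ prime factors. Hence \eqref{Regular} and Mertens' theorem give
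$$
\sum_{(\log x)^{A'}<p\leq z}\frac1p\Big(\frac nq\Big)\bigg|_{q=p}\geq\log\frac A{A'}+o(1)\qquad(n\in\mathcal B),
$$
and this persists if we omit the primes dividing a given nonzero integer of size $x^{O(1)}$. Thus Lemma \ref{Sieve} can be used to bound the weight of $\mathcal B$.

Let $f$ be an integral quadratic polynomial whose discriminant is nonzero and of size $x^{O(1)}$. For odd $p$ not dividing the discriminant, $\sum_{j\bmod p}\big(\frac{f(j)}p\big)$ is $0$ or $\pm1$. So $\sum_{j\in I}\big(\frac{f(j)}q\big)\ll|I|/q_0+q$ for any interval $I$ and any $q$ composed of such primes. Lemma \ref{Sieve} with $\eta=1/16$ then gives
\begin{equation}\label{Poly}
|\{j\in I:f(j)\in\mathcal B\}|\ll|I|x^{-\delta}\qquad\text{if }|I|\geq x^{1/8}.
\end{equation}
Write $t=t_d$ and $u=u_d$, so that $t^2-du^2=\Delta$ and $t\leq2u\sqrt x$. There are three cases.

\emph{Case 1: $u\leq x^{1/4}$.} We fix $u$ and the class $t_0$ of $t$ modulo $u^2$. Then $d$ is a value of $f(j)=((t_0+u^2j)^2-\Delta)/u^2$, which has discriminant $4\Delta$, with $0\leq j\leq2\sqrt x/u$. By \eqref{Poly}, this case contributes $\ll x^{1/2-\delta}\sum_{u\leq x}2^{\omega(u)}/u$, which is acceptable.

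In the other cases we may assume that $E\leq u\leq2E$, where $x^{1/4}\leq E\leq x^\alpha$. Let $(u,\nu)$ be the root with $\nu\equiv t\pmod u$.

\emph{Case 2: the root has an end of denominator $N\leq E^{1/8}$.} Then $\Delta=4$, $u=Nk$ and $t\pm2=bk$, where $b\geq1$ and $(b,N)=1$. Pell's equation becomes $dN^2k=b(bk\mp4)$, so $4b=mk$ for some integer $m\geq1$. Therefore
$$
16N^2d=m(mk^2\mp16),\qquad m\ll\frac{N^2\sqrt x}E,\qquad(m,N^2)\mid4.
$$
Given $N$, $m$ and the sign, the right-hand side of the first equation is divisible by $N^2$ for only $O(2^{\omega(N)})$ classes of $k$ modulo $N^2$. In each class we apply \eqref{Poly}, with an interval of length $2E/N^3\geq x^{1/8}$. The contribution is
$$
\ll x^{-\delta}\sum_{N\leq E^{1/8}}2^{\omega(N)}\frac{N^2\sqrt x}E\cdot\frac E{N^3}\ll x^{1/2-\delta}(\log x)^2.
$$

\emph{Case 3: the root has no such end.} Let $G(\nu)=\nu^3-3\Delta\nu$. Since $G'(t)\equiv0\pmod u$, we have $G(\nu)\equiv G(t)\equiv-2\Delta t\pmod{u^2}$. Put $H=E/(32\sqrt x)$. Then $n=-2\Delta t$ satisfies
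$$
n\equiv G(\nu)\pmod{u^2},\qquad\frac{H|n|}{u^2}\leq\frac12,\qquad n^2-4\Delta^3=64u^2d\in\mathcal B.
$$
Let $\Omega(\theta)=(\sin(\pi\theta)/\pi\theta)^2$. This function is $\gg1$ on $[-1/2,1/2]$, and its Fourier transform is supported on $[-1,1]$. By Lemma \ref{Sieve}, it suffices to find $\eta>0$ such that for every $\epsilon>0$ and all odd $q\leq x^\eta$,
\begin{equation}\label{Goal}
\sumst_{(u,\nu)}W\Big(\frac uE\Big)\sum_{n\equiv G(\nu)\bmod u^2}\Omega\Big(\frac{Hn}{u^2}\Big)\Big(\frac{n^2-4\Delta^3}q\Big)\ll x^{1/2+\epsilon}\Big(\frac1{q_0}+x^{-\eta}\Big).
\end{equation}
By Poisson summation, the inner sum equals
$$
\frac1H\sum_{|r|\leq qH}\widehat\Omega\Big(\frac r{qH}\Big)\psi_r(u,\nu)\,e\Big(\frac{rG(\nu)}{qu^2}\Big),
$$
where
$$
\psi_r(u,\nu)=\frac1q\sum_{j\bmod q}\Big(\frac{(G(\nu)+u^2j)^2-4\Delta^3}q\Big)e\Big(\frac{rj}q\Big).
$$
If $(u,q)=1$, then $|\psi_0|\leq1/q_0$ as above. Otherwise $\psi_0=0$, because $u$ divides $G(\nu)^2-4\Delta^3=(\nu^2-\Delta)^2(\nu^2-4\Delta)$. The term $r=0$ thus contributes $\ll E^{1+\epsilon}/(Hq_0)\ll x^{1/2+\epsilon}/q_0$.

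We have $H\leq E^{1/16}$, so the other terms have $|r|\leq E^{1/8}$ when $\eta\leq1/64$. Also $G(\nu)/u^2=\nu^3/u^2+O(1/E)$. By Proposition \ref{ExpSum}, these terms contribute $\ll q^5E^{15/16+\epsilon}$. Since $15\alpha/16<1/2$, this proves \eqref{Goal} for small $\eta$.
\end{proof}

For larger units we use Proposition 3.2 of \cite{La}, which rests on the quadratic large sieve. It implies that for fixed $A>1$,
\begin{equation}\label{LaBound}
L(1,\chi_d)\leq(A+o(1))e^\gamma\log_2x
\end{equation}
holds for all but $x^{1/A+o(1)}$ fundamental discriminants $1<d\leq x$.

\begin{cor}\label{SmallUnit}
In the range \eqref{Range}, only $O(x^{1/2-\delta})$ of the discriminants counted by $N(x,\tau)$ have $u_d>x^{1/50}$.
\end{cor}

\begin{proof}
We may assume that $d>x^{1/3}$. Choose $\alpha<8/15$ with $(1+2\alpha)(30/31+\epsilon)>2$. If $u_d>x^\alpha$, then \eqref{Equiv} shows that \eqref{LaBound} fails for a fixed $A>2$. If $x^{1/50}<u_d\leq x^\alpha$, then Proposition \ref{Middle} applies, by \eqref{Equiv} and the inequality $\frac{26}{25}\cdot\frac{30}{31}>1$.
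\end{proof}

\begin{proof}[Proof of Theorem \ref{Power}]
Again we may assume that $d>x^{1/3}$. By \eqref{Equiv}, $L(1,\chi_d)\geq(A+o(1))e^\gamma\log_2x$, so Proposition \ref{Middle} handles the case $u_d\leq\sqrt x$. If $u_d>\sqrt x$, the same inequality holds with $2A$ in place of $A$, and we use \eqref{LaBound}.
\end{proof}

\section{Character sums over the fields with a prescribed unit}

Put $\Lo=\log x/\sqrt{\log_2x}$. In this section $q$ is an odd square-free integer with
\begin{equation}\label{q}
\log q\leq\tfrac1{200}\log x\log_3x,\qquad p\mid q\implies p\leq z.
\end{equation}

\begin{lem}\label{vdC}
Let $f$ be an integral quadratic polynomial whose discriminant is coprime to $q$. For $p\mid q$, let $F_p:\Z\to\mathbb{C}$ have period $p^2$ and mean value $m_p$, with $|F_p|\leq1$. Suppose that for $p\nmid f(j)$, the value $F_p(j)$ depends only on $\big(\frac{f(j)}p\big)$. Then for every interval $I$,
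$$
\sum_{j\in I}\prod_{p\mid q}F_p(j)=|I|\prod_{p\mid q}m_p+O\big(|I|e^{-3\Lo}+x^{1/4}\big).
$$
\end{lem}

\begin{proof}
Write $F_p=m_p+2G_p$. Then $|G_p|\leq1$ and $G_p$ has mean zero. Moreover, for some constant $|a_p|\leq1$, the mean value of $\big|G_p(j)-a_p\big(\frac{f(j)}p\big)\big|$ is $O(1/p)$. Since $3^{\omega(q)}\leq e^\Lo$, it is enough to show that
\begin{equation}\label{vdCGoal}
\sum_{j\in I}\prod_{p\mid q'}G_p(j)\ll|I|e^{-4\Lo}+x^{1/5}
\end{equation}
for each divisor $q'>1$ of $q$. If $q'\leq x^{1/10}$, this follows from periodicity.

Otherwise we factor $q'=r_0r_1\cdots r_k$, so that every factor is at most $x^{1/40}$, all but the last exceed $x^{1/50}$, and all primes dividing $r_0$ exceed $\sqrt{\log x}$. This is possible because the primes up to $\sqrt{\log x}$ have product $x^{o(1)}$. By \eqref{q} we have $1\leq k\leq\frac14\log_3x$, and hence $2^k\leq(\log_2x)^{1/5}$.

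We replace $j$ by $j+r_1^2h_1+\dots+r_k^2h_k$ and average over $1\leq h_i\leq r_0^2$, at the cost of an error $O(kx^{1/10})$. For $1\leq i\leq k$, the factors with $p\mid r_i$ do not depend on $h_i$. We remove them by $k$ applications of Cauchy's inequality. For each $j$, the average over the $h_i$ is then at most $\prod_{p\mid r_0}U(G_p)^{1/2^k}$ in absolute value, where
$$
U(G)=\frac1{p^{2k+2}}\sum_{n,h_1,\dots,h_k\bmod p^2}\ \prod_{\theta\in\{0,1\}^k}\mathcal C^{\theta_1+\dots+\theta_k}G(n+\theta\cdot h)
$$
and $\mathcal C$ denotes complex conjugation.

Replacing $G_p$ by $a_p\big(\frac{f(\cdot)}p\big)$ changes $U$ by $O(2^k/p)$. Modulo $p$ the polynomial $f$ is nonconstant and square-free. Let $\rho\in\overline{\mathbb{F}}_p$ be one of its zeros. Then $\rho$ is a simple zero of $\prod_\theta f(n+\theta\cdot h)$, unless $f(\rho+\theta\cdot h)=0$ for some $\theta\neq0$. This exception occurs for a proportion $O(2^k/p)$ of the vectors $h$. For the other $h$ we apply Weil's bound to the sum over $n$. Thus $U(G_p)\ll2^kp^{-1/2}$, and so $U(G_p)\leq p^{-1/3}$. Finally $r_0^{-1/(3\cdot2^k)}\leq e^{-4\Lo}$, which proves \eqref{vdCGoal}.
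\end{proof}

Now fix $\Delta$ and $u\leq x^{1/50}$. For $x/(\log x)^2\leq X\leq x$, let $\F(X)$ be the set of fundamental discriminants $1<d\leq X$ of the form $d=(t^2-\Delta)/u^2$ with $t\geq1$.

We next describe the local densities of this family. Call $d\in\Z_p$ \emph{fundamental} if $p^2\nmid d$ when $p$ is odd, and if $d\equiv1\pmod4$ or $d\equiv8,12\pmod{16}$ when $p=2$. For $p^a\,\|\,u$ and $b\in\{-1,0,1\}$, let $w_p(b)$ be $p^{2a}$ times the measure of the set of $t\in\Z_p$ for which $d=(t^2-\Delta)/u^2$ lies in $\Z_p$, is fundamental, and has $\chi_d(p)=b$.

For odd $p$ put $\rho_p=1+\big(\frac\Delta p\big)$. Hensel's lemma and the identity $\sum_{t\bmod p}\big(\frac{t^2-\Delta}p\big)=-1$ give $w_p(0)=\rho_p(p-1)/p^2$ and
\begin{equation}\label{wp}
w_p(\pm1)=\begin{cases}\frac12\big(1-\frac{\rho_p\pm1}p\big)&\text{if }p\nmid u,\\[2pt] \frac{\rho_p}2\big(1-\frac1p\big)&\text{if }p\mid u.\end{cases}
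\end{equation}
For $p=2$ we have $w_2(b)\ll1$. The condition $\chi_d(2)=1$ means that $t^2\equiv\Delta+u^2\pmod{2^{2a+3}}$, and counting the solutions gives
\begin{equation}\label{w2}
w_2(1)=\begin{cases}1/2&\text{if }\Delta=-4\text{ and }2\,\|\,u,\\ 1&\text{if }\Delta=4\text{ and }8\mid u,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We call $u$ \emph{admissible} if $u\in\U_\pm$, where the sign is that of $\Delta$. By \eqref{wp} and \eqref{w2}, an admissible $u$ has $w_p(1)\geq1/5$ for every $p$. If $u$ is not admissible, then either $\F(x)$ is empty, or one of the primes $2$ and $3$ splits in none of its fields.

\begin{pro}\label{Equi}
Let $q$ satisfy \eqref{q}. Let $\phi_p:\{-1,0,1\}\to\mathbb{C}$ be functions with $|\phi_p|\leq1$, and with $\phi_p=1$ for $p\nmid2q$. Then
$$
\sum_{d\in\F(X)}\prod_p\phi_p(\chi_d(p))=\frac{\sqrt X}u\Big(\prod_p\sum_bw_p(b)\phi_p(b)+O\big(e^{-2\Lo}\big)\Big).
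$$
\end{pro}

\begin{proof}
We sum over $3\leq t\leq u\sqrt X$, with an error $O(1)$. We detect the conditions $p^2\nmid d$, for $p\nmid2q$, by summing $\mu(\ell)$ over $\ell^2\mid d$ with $(\ell,2q)=1$.

Large values of $\ell$ are treated as in \cite{MoWe} and \cite{DaLa}. The range $x^{1/10}<\ell\leq x^{1/3}$ contributes $\ll\sum_\ell2^{\omega(\ell u)}(\sqrt x/\ell^2+1)\ll x^{2/5+\epsilon}$. If $\ell>x^{1/3}$, then $n=d/\ell^2\leq x^{1/3}$. For each $n$, Pell's equation $t^2-n(\ell u)^2=\Delta$ has $O(\log x)$ solutions in our range, so these $\ell$ contribute $O(x^{1/3}\log x)$.

For $\ell\leq x^{1/10}$ we write $t=t_0+16\ell^2u^2j$, where $t_0$ runs over $O(2^{\omega(\ell u)})$ classes. Then $d=f(j)$, where $f$ is an integral quadratic polynomial that is constant modulo $16$. Its discriminant is $(32\ell^2)^2\Delta$, which is coprime to $q$. We apply Lemma \ref{vdC}, taking $F_p(j)=\phi_p\big(\big(\frac{f(j)}p\big)\big)$ if $p^2\nmid f(j)$, and $F_p(j)=0$ otherwise. The error terms add up to $\ll2^{\omega(u)}u^{-1}\sqrt Xe^{-3\Lo}+x^{2/5}$.

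For each $\ell$, the main terms add up to $u\sqrt X$ times the mean value over $t$ of the summand. By the Chinese remainder theorem this mean value is a product of local means. Completing the sum over $\ell$ costs $O(x^{2/5+\epsilon})$ and produces the stated Euler product. All the errors are acceptable, since $\sqrt X/u\geq x^{0.47}$ and $2^{\omega(u)}\leq e^\Lo$.
\end{proof}

\section{Large values of $L(1,\chi_d)$ for a prescribed unit}

From now on $\tau$ satisfies \eqref{Range}, and $V=\gamma+\log\tau$. Let $\mathcal K(r)=\log\ex(L(1,\X)^r)$. Define $\kappa$ by $\mathcal K'(\kappa)=V$, and put $\sigma^2=\mathcal K''(\kappa)$. Proposition 4.2 and Theorem 4.1 of \cite{DaLa} give
\begin{equation}\label{kappa}
\kappa=e^{\tau-C_0}\Big(1+O\Big(\frac1\tau\Big)\Big),\qquad\sigma^2\asymp\frac1{\kappa\log\kappa},
\end{equation}
and
\begin{equation}\label{Saddle}
\Phi(\tau)=\frac{\ex(L(1,\X)^\kappa)\,e^{-\kappa V}}{\kappa\sigma\sqrt{2\pi}}\big(1+O(\kappa^{-1/3})\big).
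\end{equation}
We put
$$
y=10^{-5}\log x\log_3x,\qquad m=2\Big\lfloor\frac y{2\log y}\Big\rfloor,\qquad S=c_0y,
$$
where $0<c_0\leq1/2$ is an absolute constant to be chosen below. We then take $B$ so large that $\kappa\leq S$. In this range
\begin{equation}\label{Sizes}
(\log x)^{0.96}\leq\kappa\leq S,\qquad s\leq\log_3x,\qquad\Phi(\tau)\geq e^{-m}.
\end{equation}

Fix $\Delta$ and $u\leq x^{1/50}$, and put $w_p=\sum_bw_p(b)$ and $w=\prod_pw_p\ll2^{\omega(u)}$. We may suppose that $w>0$, since otherwise $\F(x)$ is empty. Write $Y=Y_1+Y_2$, where $Y_1$ contains the primes $p\leq y$. Let $\Y=\Y_1+\Y_2$ be obtained by replacing the $\chi_d(p)$ by independent random variables, equal to $b$ with probability $w_p(b)/w_p$. For $(\Delta,u)=(-4,2)$ these variables are the $\X(p)$. Finally, let
$$
M(\zeta)=w\,\ex\big(e^{\zeta\Y}\big).
$$

We have $\ex\Y_2\ll1/(y\log y)$. Hence Hoeffding's inequality provides an absolute constant $c_1\geq1$ such that
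\begin{equation}\label{Hoeffding}
\ex|\Y_2|^j\leq\Big(\frac{c_1j}{y\log y}\Big)^{j/2}\qquad(j\geq1).
\end{equation}
Put $\beta=e^4\sqrt{c_1}/\log y$, so that $\ex(\Y_2/\beta)^m\leq e^{-4m}$. We choose $c_0$ so that $2S\beta\leq m/100$, and we call $d$ \emph{good} if $|Y_2(d)|\leq\beta$.

\begin{lem}\label{Laplace}
All but $O(2^{\omega(u)}u^{-1}\sqrt x\,e^{-4m})$ elements of $\F(x)$ are good. Moreover, if $u$ is admissible and $\zeta=\kappa+i\xi$ with $|\xi|\leq S$, then
$$
\sum_{\substack{d\in\F(X)\\ d\ \mathrm{good}}}e^{\zeta Y(d)}=\frac{\sqrt X}u\Big(M(\zeta)+O\big(e^{-3m}M(\kappa)\big)\Big).
$$
\end{lem}

\begin{proof}
Let $0\leq j\leq m$, and expand $Y_2^j$ as a sum over $j$-tuples of primes. Each term of $e^{\zeta Y_1}Y_2^j$ involves primes whose product is at most $e^{2y}z^m\leq e^{52y}$, so \eqref{q} holds. Also $\sum_{y<p\leq z}|\log(1-1/p)|\leq5$. Thus for $\operatorname{Re}\zeta\geq0$, Proposition \ref{Equi} gives
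\begin{equation}\label{Mixed}
\frac u{\sqrt X}\sum_{d\in\F(X)}e^{\zeta Y_1(d)}Y_2(d)^j=w\,\ex\big(e^{\zeta\Y_1}\big)\ex\big(\Y_2^j\big)+O\big(5^je^{-2\Lo}P^{\operatorname{Re}\zeta}\big),
\end{equation}
where $P=\prod_{p\leq y}(1-1/p)^{-1}$. Note that $m\log_3x=o(\Lo)$. The first assertion follows from \eqref{Mixed} with $\zeta=0$ and $j=m$.

For the second assertion, let $T(v)=\sum_{j<m}v^j/j!$. Since $|\zeta|\beta\leq m/100$, every $d$ satisfies
$$
\big|\mathbf 1_{d\text{ good}}\,e^{\zeta Y_2(d)}-T(\zeta Y_2(d))\big|\leq e^{-3m}+e^m\big(Y_2(d)/\beta\big)^m.
$$
Similarly, \eqref{Hoeffding} gives
$$
\ex\big|e^{\zeta\Y_2}-T(\zeta\Y_2)\big|\leq\sum_{j\geq m}\Big(2eS\sqrt{\frac{c_1}{my\log y}}\Big)^j\ll e^{-3m}.
$$
We multiply the first inequality by $e^{\kappa Y_1(d)}$, sum over $d$, and apply \eqref{Mixed} with the exponents $\zeta$ and $\kappa$. This yields the stated main term, with the error term inside the brackets being
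$$
\ll e^{-3m}w\,\ex\big(e^{\kappa\Y_1}\big)+\exp\big(-2\Lo+O(m\log_3x)\big)P^\kappa.
$$
By Jensen's inequality $\ex(e^{\kappa\Y_2})\gg1$, so $w\,\ex(e^{\kappa\Y_1})\ll M(\kappa)$. Since $w_p(1)\geq1/5$, we also have $P^\kappa\ll5^{\pi(y)}w\,\ex(e^{\kappa\Y_1})$. This completes the proof.
\end{proof}

We now compare $M$ with the moments of $L(1,\X)$. Put $K_-=K$ and $K_+=KK'/\tau$.

\begin{lem}\label{Model}
Let $u\leq x^{1/50}$ be admissible, and let $\pm$ be the sign of $\Delta$. Then
\begin{equation}\label{Ratio}
M(\kappa)=K_\pm\,g(u)\,\ex\big(L(1,\X)^\kappa\big)\Big(1+O\Big(\frac1\tau+\sum_{p\mid u,\ p>\kappa}\frac1p\Big)\Big),
\end{equation}
where the sum over $p$ is $O(1)$. Moreover,
\begin{equation}\label{CLT}
\int_{-S}^S\Big|\frac{M(\kappa+i\xi)}{M(\kappa)}e^{-i\xi V}-e^{-\sigma^2\xi^2/2}\Big|\,d\xi\ll\frac1{\sigma\kappa^{1/3}}.
\end{equation}
\end{lem}

\begin{proof}
The sum over $p$ is bounded because $\omega(u)\leq\log x$ and $\kappa\geq(\log x)^{0.96}$. For all $p$ we have
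\begin{equation}\label{Balanced}
\frac{w_p(-1)}{w_p(1)}=1+O\Big(\frac1p\Big),\qquad\frac{w_p(0)}{w_p(1)}\ll\frac1p.
\end{equation}
Let $B_p=(1-1/p)^{-\kappa}+(1+1/p)^{-\kappa}$. By \eqref{Balanced}, the factor of $M(\kappa)$ at $p$ equals
$$
\begin{cases}w_p(1)B_p\big(1+O(e^{-\kappa/p}/p)\big)&\text{if }p\leq\kappa,\\ \tfrac12w_pB_p\big(1+O(\kappa/p^2)\big)&\text{if }\kappa<p\leq z,\\ w_p&\text{if }p>z.\end{cases}
$$
These relative errors add up to $O(1/\log\kappa)$. For $p>\kappa$, we have $w_p=2+O(p^{-2})$ if $p\mid u$, and $w_p=1+O(p^{-2})$ otherwise.

When $(\Delta,u)=(-4,2)$, we have $M(\kappa)=K\,\ex(L(1,\X)^\kappa)(1+O(\kappa^2/z))$. We divide the general case by this one. By \eqref{wp} and \eqref{w2}, the ratio of the two products $\prod_{p\leq\kappa}w_p(1)$ is $\prod_{p\mid u,\,3<p\leq\kappa}2(p-1)/(p-3)$ if $\Delta=-4$. If $\Delta=4$, it has the additional factor
$$
2\cdot2\prod_{\substack{3<p\leq\kappa\\ p\equiv3\bmod4}}\frac{p-3}{p-1}=\frac{K'}\tau\Big(1+O\Big(\frac1\tau\Big)\Big),
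$$
by Mertens' theorem for progressions. The two factors $2$ come from the primes $2$ and $3$. This proves \eqref{Ratio}.

Next, $M(\kappa+i\xi)/M(\kappa)$ is the characteristic function of $\Y$ under the probability measure with density proportional to $e^{\kappa\Y}$. Under this measure the summands of $\Y$ are still independent, and the $p$-th one takes its largest value except with probability $O(e^{-\kappa/p})$. Under the corresponding measure for $\X$, the variable $\log L(1,\X)$ has mean $V$ and variance $\sigma^2$, and the primes $p>z$ contribute $O(\kappa/z)$ to each. By \eqref{Balanced}, the probabilities at a prime $p\leq z$ in the two models differ by $O(e^{-\kappa/p}/p)$.

Now $\sum_pe^{-\kappa/p}p^{-j}\ll\kappa^{1-j}$ for $j=2,3$. Hence $\Y$ has mean $V+O(1/\kappa)$ and variance $\sigma^2+O(\kappa^{-2})$ under the new measure, and the third absolute central moments of its summands add up to $O(\kappa^{-2})$. For $|\xi|\leq\sqrt\kappa(\log\kappa)^2$, Taylor expansion of each factor therefore gives
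$$
\frac{M(\kappa+i\xi)}{M(\kappa)}e^{-i\xi V}=e^{-\sigma^2\xi^2/2}\big(1+O(\kappa^{-1/3})\big).
$$
For larger $|\xi|\leq S$, we use only the primes $P_1<p\leq2P_1$, where $P_1=\max(\kappa,|\xi|)$. The $p$-th summand takes two values that differ by $\log\frac{p+1}{p-1}$, each with probability $\gg1$. Its characteristic function is thus at most $1-c\xi^2/p^2$ in absolute value, for some $c>0$. It follows that both terms of the integrand in \eqref{CLT} are $\ll\exp(-(\log\kappa)^2)$ in this range. Since $S\leq\kappa^2$, we obtain \eqref{CLT}.
\end{proof}

\begin{pro}\label{Tail}
Let $u\leq x^{1/50}$ be admissible and $\lambda$ be real. The number of good $d\in\F(X)$ with $Y(d)\geq V+\lambda$ is
$$
\frac{\sqrt X}u\cdot\frac{M(\kappa)}{\ex(L(1,\X)^\kappa)}\,\Phi(\tau)\,e^{-\kappa\lambda}\Big(e^{-\lambda^2/(2\sigma^2)}+O\Big(\frac\kappa y+\kappa^{-1/3}\Big)\Big).
$$
\end{pro}

\begin{proof}
Let $\Psi(v)=e^{-\kappa v}\mathbf 1_{v\geq0}=\int_0^\infty\mathbf 1_{[0,r]}(v)\,\kappa e^{-\kappa r}\,dr$. The number in question equals
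$$
e^{-\kappa(V+\lambda)}\sum_{d\in\F(X),\ d\text{ good}}e^{\kappa Y(d)}\,\Psi(Y(d)-V-\lambda).
$$
We average Selberg's minorants and majorants of $\mathbf 1_{[0,r]}$ over $r$ (see \cite{Va}). This gives continuous functions $\Psi^-\leq\Psi\leq\Psi^+$ with $\int(\Psi^+-\Psi^-)\ll1/S$, whose transforms $\widehat\Psi^\pm(\xi)=\int\Psi^\pm(v)e^{-i\xi v}\,dv$ vanish for $|\xi|>S$. In particular
$$
\widehat\Psi^\pm(\xi)=\frac1{\kappa+i\xi}+O\Big(\frac1S\Big)=\frac1\kappa\Big(1+O\Big(\frac{|\xi|}\kappa+\frac\kappa y\Big)\Big),\qquad\widehat\Psi^\pm(\xi)\ll\frac1\kappa.
$$
By Fourier inversion and Lemma \ref{Laplace}, our count lies between the two quantities
$$
\frac{\sqrt X}u\cdot\frac{e^{-\kappa(V+\lambda)}}{2\pi}\int_{-S}^S\widehat\Psi^\pm(\xi)e^{-i\xi(V+\lambda)}\Big(M(\kappa+i\xi)+O\big(e^{-3m}M(\kappa)\big)\Big)\,d\xi.
$$
By \eqref{CLT} and \eqref{kappa}, both are equal to
$$
\frac{\sqrt X}u\cdot\frac{M(\kappa)e^{-\kappa(V+\lambda)}}{\kappa\sigma\sqrt{2\pi}}\Big(e^{-\lambda^2/(2\sigma^2)}+O\Big(\frac\kappa y+\kappa^{-1/3}\Big)\Big).
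$$
It remains to apply \eqref{Saddle}.
\end{proof}

\section{Counting the extreme fields: proofs of Theorem \ref{Main} and Corollary \ref{Cor}}

We first record some properties of $Z_\pm$. Writing $A_p(s)=1+g(p)/(p^{1+s}-1)$, we have
$$
Z_-(s)=2^{-1-s}\prod_{p\equiv1\bmod4}A_p(s),\qquad Z_+(s)=\frac{24^{-1-s}}{(1-2^{-1-s})(1-3^{-1-s})}\prod_{p>3}A_p(s).
$$
It follows that, uniformly for $s>0$ and primes $p>3$,
\begin{equation}\label{Z1}
Z_-(s)\asymp2^{-s}\Big(1+\frac1s\Big),\qquad Z_+(s)\asymp24^{-s}\Big(1+\frac1s\Big)^2,
\end{equation}
and
\begin{equation}\label{Z2}
s|Z_\pm'(s)|\ll(1+s)Z_\pm(s),\qquad\sum_{u\in\U_\pm,\ p\mid u}\frac{g(u)}{u^{1+s}}\ll\frac{Z_\pm(s)}p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
By \eqref{Sizes} and \eqref{Z1}, the main terms in the theorem are $\gg\sqrt x\,e^{-2m}$. We may therefore ignore any set of $O(\sqrt x\,e^{-3m})$ discriminants. By Corollary \ref{SmallUnit}, \eqref{Regular} and Lemma \ref{Laplace}, this allows us to assume that $u_d\leq x^{1/50}$ and that $d$ is regular and good. The irregular discriminants are negligible even when they are counted once for each $u\leq x^{1/50}$.

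Fix $\Delta$ and $u\leq x^{1/50}$. If $d\in\F(x)$ is regular, the unit $(t+u\sqrt d)/2$ is smaller than $d/4<\varepsilon_d^2$. Hence it equals $\varepsilon_d$, so $u_d=u$ and $\varepsilon_d$ has norm $\Delta/4$. By \eqref{Equiv} and \eqref{Regular}, condition \eqref{Extreme} takes the form
\begin{equation}\label{Final}
Y(d)\geq V+\log\Big(1+\frac{2\log u}{\log d}\Big)+O\big((\log x)^{-3}\big).
\end{equation}
If $u$ is not admissible, then $\chi_d(2)\neq1$ or $\chi_d(3)\neq1$. For good $d$, Mertens' theorem then gives $e^{Y(d)}\leq(\frac23+o(1))e^\gamma\log_2x$, so \eqref{Final} fails.

Let $u$ be admissible. Put $x_1=x/(\log x)^2$ and
$$
\lambda_1=\log\Big(1+\frac{2\log u}{\log x}\Big)-\frac1{(\log x)^2},\qquad\lambda_2=\log\Big(1+\frac{2\log u}{\log x_1}\Big)+\frac1{(\log x)^2}.
$$
The condition $Y(d)\geq V+\lambda_1$ is necessary for \eqref{Final}, and $Y(d)\geq V+\lambda_2$ is sufficient when $d>x_1$. We get an upper bound from Proposition \ref{Tail} with $\lambda=\lambda_1$ and $X=x$. We get a lower bound by taking $\lambda=\lambda_2$ and subtracting the count for $X=x_1$ from the count for $X=x$.

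By \eqref{kappa}, we have $2\kappa/\log x=s(1+O(1/\tau))$ and $\kappa/y\ll s/\log_3x$. Suppose first that $s\log u\leq\tau$. Then for $i=1,2$,
$$
\kappa\lambda_i=s\log u+O\Big(\frac{1+s\log u}\tau\Big),\qquad\frac{\lambda_i^2}{\sigma^2}\ll\frac{\tau^3}\kappa.
$$
Using \eqref{Ratio}, we find that both bounds are equal to
\begin{equation}\label{Each}
K_\pm\sqrt x\,\Phi(\tau)\frac{g(u)}{u^{1+s}}\Big(1+O\Big(\mathcal E+\frac{s\log u}\tau+\sum_{p\mid u,\ p>\kappa}\frac1p\Big)\Big).
\end{equation}
For fixed $u$ this proves part (b).

For all $u\leq x^{1/50}$ we have $\kappa\lambda_1\geq\frac34s\log u-1$. Hence the values of $u$ with $s\log u>\tau$ contribute
$$
\ll K_\pm\sqrt x\,\Phi(\tau)\,e^{-\tau/4}Z_\pm(s/2)\ll K_\pm\sqrt x\,\Phi(\tau)\frac{Z_\pm(s)}\tau,
$$
by \eqref{Z1} and \eqref{Sizes}. The same bound holds for the corresponding tail of the main term. Since $s\log u\leq\tau$ implies $u\leq x^{1/50}$, it remains to sum \eqref{Each} over the $u\in\U_\pm$ with $s\log u\leq\tau$. By \eqref{Z2}, the total relative error is
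$$
\ll\mathcal E+\frac{1+s}\tau+\sum_{p>\kappa}\frac1{p^2}\ll\mathcal E.
$$
This proves part (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $\tau(X)=\log_2X+c$. By Theorem \ref{Main},
$$
N(x,\tau(x))\sim N_-(x,\tau(x))\sim KZ_-(s)\sqrt x\,\Phi(\tau(x)).
$$
Apart from $d=5$, the fields of Chowla's family are exactly those with $u_d=2$ and a fundamental unit of norm $-1$. By part (b), they make up a proportion $2^{-1-s}/Z_-(s)+o(1)$ of this count. Every discriminant counted by $N(x,\tau(x))$ satisfies \eqref{ExtremeC}. It therefore suffices to show that \eqref{ExtremeC} has at most $(1+o(1))N(x,\tau(x))$ solutions $d\leq x$.

By \eqref{Phi}, we have $\Phi(\tau(X/2))=\Phi(\tau(X))(1+O(1/\log_2x))$ for $x^{1/3}\leq X\leq x$. Fix an integer $k\geq1$. The number of solutions with $2^{-k}x<d\leq x$ is at most $N(x,\tau(2^{-k}x))$, which is $(1+o(1))N(x,\tau(x))$ by Theorem \ref{Main}. The number of remaining solutions is at most
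$$
x^{1/3}+\sum_{\substack{j\geq k\\ 2^j\leq x^{2/3}}}N\big(2^{-j}x,\tau(2^{-j-1}x)\big)\ll x^{1/3}+2^{-k/3}\sqrt x\,\Phi(\tau(x)).
$$
Since $k$ may be taken arbitrarily large, the corollary follows.
\end{proof}

\end{document}
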